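# Complete invariants of bond-switching relaxation in amorphous silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most defect-free activated events seen in simulations of amorphous silicon consist of one, two or three Wooten–Winer–Weaire (WWW) switches on a single bond. We determine exactly which rearrangements such switches can produce when bonds cannot pass through each other. In any periodic cell of at least 21 atoms, two four-fold networks are connected by switches if and only if their thickened bond frameworks can be deformed into each other in a way that respects one mod-2 homology class. Networks whose void space has a free fundamental group, diamond among them, form exactly eight classes. This gives a necessary and sufficient condition for a perfect event to be a product of switches, and a four-atom event that violates it. Hops of coordination defects merge the eight classes but cannot change the topology of the void.

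---

An amorphous solid kept far below its melting point ages through rare rearrangements of its bonds. Barkema and Mousseau [1] sampled 8106 such events in amorphous silicon and introduced labels based on the bonds present before and after. Of their 802 *perfect* events, which involve only four-fold atoms, 703 carried one of three labels. These are the WWW switch [2], the double switch and the concerted exchange [3], in which two bonded atoms trade one, two or three pairs of neighbors. Later surveys extended the labels to coordination defects [4] and found the switch to be the commonest of more than 40 000 events [5]. A survey cannot tell, however, whether the rare events are combinations of the frequent ones, or which structures the frequent ones can reach.

If a network is regarded as a mere list of bonds, the answer is known: switches connect all connected four-fold lists [6,7]. But a list does not record how the rings are threaded, and real bonds cannot cross. For graphs in space, the closest result is the theorem of Ishii [8] (see also [9]) that two trivalent graphs have isotopic neighborhoods exactly when they are related by shrinking and regrowing edges. That theorem allows loops and double edges, and we shall see that its direct analogue for four-fold networks is false. The entanglement of periodic nets has been studied at fixed bond list [10,11], and handlebodies have been used to describe polycontinuous patterns [12].

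Here we solve the problem for networks in space. Bonds do not cross, and every intermediate structure is four-fold, with no loops or double bonds. The work is entirely analytic.

Let $T$ be the periodic cell, a three-torus. A *network* is a connected graph embedded piecewise linearly in $T$, with no bond from an atom to itself and no two bonds between the same atoms. It is *perfect* if all its $N$ atoms are four-fold. Bonds may bend and stretch, and we identify networks that differ by a *deformation*, that is, an ambient isotopy.

A *pivot move* shrinks a bond AB, the pivot, to a point and regrows it inside a small ball, so that the result is again a network. It is a *switch* if it replaces two bonds AC and BD by BC and AD, with C ≠ D. The double switch and the concerted exchange are also pivot moves.

These definitions describe real events as long as atoms keep their distance. Suppose that a bond of length $b$ meets a triangle formed by three other atoms, with sides at most $L$. The common point is the mean of a suitable random end $X$ of the bond, and also of an independent random corner $Y$ of the triangle. Hence

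$$\langle |X-Y|^2\rangle=\operatorname{Var}X+\operatorname{Var}Y\le b^2/4+L^2/3 .$$

Likewise, two bonds of length at most $L$ with no common atom can meet only if two atoms come within $L/\sqrt2$. For $L=3.05$ Å, the bond cutoff of [4], and $b\le2.6$ Å, both distances are below 2.2 Å.

Consider then a generic WWW event in which atoms stay 2.2 Å apart and bonds stay within the cutoff. Suppose that when AC is replaced by BC, the triangle ABC has sides within the cutoff and the bonds not touching it are shorter than 2.6 Å, and similarly for ABD. Then no bonds cross, each of the two bonds slides along AB across an empty triangle, and the event is a switch in our sense.

Thicken the atoms into balls and the bonds into tubes. For a perfect network this gives a handlebody $H$ of genus $N+1$, whose complement is the *void* $V$. Any graph with thickening $H$ is called a *spine* of $H$. Since every atom has even coordination, the sum of all bonds is a cycle modulo 2. It defines a nonzero class

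$$w\in H_1(H;\mathbb Z_2).$$

(Such classes are examples of the flows of [13].) Shrinking a bond leaves $H$ unchanged up to deformation, and takes the sum of all bonds to the sum of all bonds. Thus pivot moves between perfect networks conserve the pair $(H,w)$. Our main result is that they conserve nothing else.

**Theorem 1.** *Let $N\ge21$. Two perfect networks on the same $N$ labeled atoms are related by a sequence of switches if and only if some deformation carries $(H,w)$ to $(H',w')$.*

In particular, the double switch and the concerted exchange lead to no structure that single switches cannot reach.

To prove sufficiency we may assume $H=H'$ and $w=w'$. Call two networks *equivalent* if they are related by switches and deformations inside their common thickening. We ignore the names of the atoms until the last step.

A *chord* of a graph is an extra arc attached to it at two *feet*. We picture the feet as points on the surface of the thickened graph, free to move as long as they do not collide. We use three known facts.

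1. Any two connected simple four-regular graphs on the same labeled vertices are related by switches through such graphs [6,7].
2. Two systems of chords that make the same point, or the same closed curve, into a spine of $H$ are related by deformations, motions of feet, and slides of a foot over another chord [14].
3. Motions of finitely many points on a surface that return each point to its place are generated by motions of one point at a time. For points on the equator of a sphere, the orientation-preserving homeomorphisms fixing each point are generated, up to isotopy, by full twists along arcs that join two of the points in the northern hemisphere [15].

Let $G$ be a perfect network with a chord whose feet lie on two bonds with no common atom. Shrinking the chord creates one more four-fold atom and gives another perfect network. We call this an *insertion*. The proof of the first lemma borrows the idea of discretizing the motion of points on a graph [16].

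**Lemma 1.** *All insertions of a given chord are equivalent, whatever motion brought its feet into place.*

*Proof.* The surface around $G$ is a union of four-holed spheres $S_u$, one for each atom $u$, glued along one circle for each bond. Call the feet $f$ and $g$.

Let $g$ rest on a bond $vy$. Let $f$ cross $S_u$, along any path, from the bond $ux$ to the bond $ux'$, where none of $u,x,x'$ equals $v$ or $y$. In both insertions, shrink the bond between $u$ and the new atom. This gives the same graph in both cases, namely the one obtained by attaching the chord at $u$ and shrinking it. The two insertions therefore differ by a switch if $x\ne x'$. If $x=x'$, they differ by two switches, passing through another bond of $u$ that avoids $v$ and $y$.

Now let $f$ lie in $S_u$ and $g$ in $S_v$, with $u\ne v$. Push the feet to bonds $ux$ and $vy$ with no common atom, and insert. The resulting class depends neither on the paths nor on $x$ and $y$. Indeed, we may change one foot at a time, and two admissible choices $(x,y)$ and $(x',y')$ are joined through $(x,y'')$ and $(x',y'')$, where $y''$ is a neighbor of $v$ other than $u,x,x'$.

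The class also survives the passage of $f$ from $S_u$ to an adjacent sphere $S_{u'}\neq S_v$. On both sides we can use the bond $uu'$ and a bond of $v$ that avoids $u$ and $u'$. The same holds with the feet interchanged.

It remains to let $f$ pass through $S_v$. With $g$ removed, $S_v$ retracts onto its four boundary circles and three simple arcs joining different circles. We may thus assume that each passage follows such an arc. The arc does not separate $S_v$, so $g$ can retreat along a disjoint path to a third neighbor of $v$, wait for $f$ to pass, and return. This motion is homotopic to the original one and keeps the feet on different spheres.

Hence the class is unchanged by any motion of one foot that begins and ends with the feet on different spheres. These motions connect any two such positions, and by fact 3 they generate all closed motions. ∎

Suppose next that $G$ has at least seven atoms and several chords. Inserting the chords one after another gives a *completion* of $G$. The feet of each chord may move over the whole network built before it.

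**Lemma 2.** *All completions of $G$ are equivalent. Their class does not change when a foot of one chord slides over another chord.*

*Proof.* Fix an order, and suppose that two ways of making the first $j$ insertions give equivalent networks. Follow the switches that lead from one to the other. Before each switch, use Lemma 1 to put the next chord on two bonds that share no atom with each other or with the pivot. This is possible because at least $14-7=7$ bonds avoid the pivot, whereas a family of bonds that pairwise share an atom has at most four members. The switch can then be performed with the chord inserted. By induction, all completions in this order are equivalent.

Two consecutive chords can be placed on four different bonds, each chord on a pair with no common atom. They can then be inserted in either order with the same result, so the order is immaterial. Finally, a chord inserted last may slide over any other, by Lemma 1. ∎

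A *core* is a closed curve $K$ that becomes a spine of $H$ when $N$ chords are attached. Reading the feet of some of the chords along $K$ gives a cyclic word in which every letter occurs twice. Shrinking these chords gives a four-regular graph whose bonds are the adjacent pairs of letters. With indices modulo 7, consider

$$U=\prod_{t=0}^{6}a_t\,a_{t+2},\qquad U'=\prod_{t=0}^{6}b_t\,b_{t+3},\qquad Z=\prod_{t=0}^{6}a_t\,b_t\,a_{t+2}\,b_{t+3}.$$

Adjacent indices differ by 2 and 1 in $U$, and by 3 and 2 in $U'$, so both words describe perfect networks of seven atoms. Each is also its own mirror image, under $t\to-t$.

The word $Z$ alternates the letters of $U$ and $U'$. Its adjacent pairs $a_ib_j$ have $j-i=0,-2,1,2$, so every letter has four different neighbors. Thus the feet of the $b$-chords lie on different bonds of $U$, and the two feet of each lie on bonds with no common atom. The same is true of the $a$-chords on $U'$. The network $Z$ can therefore be reached by insertions both from $U$ and from $U'$.

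Given a core $K$, choose seven chords, move their feet until they spell $U$, and shrink them. Call the result a *seed*, and complete it with the remaining chords.

**Lemma 3.** *The class $[K]$ of this completion depends only on $K$.*

*Proof.* Consider two seeds taken from the same system of chords. Since $N\ge21$, there are seven chords used by neither. Arrange these to spell $U'$.

Their motion can be carried out together with that of either seed, since moving points on a surface can be perturbed so as not to collide. By mirror symmetry, both words can be read in the same direction. Shifting each family along $K$, without changing its cyclic order, then makes the feet spell $Z$. By Lemma 2, both seeds give the same class as $U'$.

By fact 2, any other system of chords is reached by motions of feet and by slides. For each slide we choose a seed that avoids the two chords concerned and apply Lemma 2. ∎

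We must now compare different cores. The elementary step is a spatial version of Kotzig's transformation of Euler circuits [17]. A family of strands in a ball is *trivial* if the strands can be pushed simultaneously onto disjoint arcs, their *shadows*, on the surface of the ball.

Let $\Theta$ be a figure eight that becomes a spine of $H$ when $N-1$ chords are attached. A *splitting* of $\Theta$ replaces its crossing by two trivial strands so that a single closed curve results. This curve is a core. Its additional chord $A$ joins the two strands, and shrinking $A$ restores $\Theta$.

**Lemma 4.** *Any two splittings $K,K'$ of $\Theta$ satisfy $[K]=[K']$.*

*Proof.* Put the feet of seven chords on the first loop of $\Theta$ so that they spell $U$. In either splitting they form a seed, in which the whole second loop lies on one bond $XY$.

Take two more chords, $P$ and $Q$, and put one foot of each on the second loop. Put their other feet on two different bonds of the seed that contain neither $X$ nor $Y$. Along $XY$ we now read $XAPQAY$ or $XAQPAY$, depending on the splitting. In both cases $P$, $Q$ and $A$ can be inserted in this order. The outcome is the same for $K$ and $K'$: it is $\Theta$ with nine chords shrunk. Lemma 2 finishes the proof. ∎

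**Lemma 5.** *All cores that represent $w$ have the same class $[K]$.*

*Proof.* A *rose* is a spine with one vertex. Its loops form a basis of $H_1(H;\mathbb Z_2)$, so $w$ is the sum of a definite set of $s\ge1$ loops, which we call odd.

To *resolve* the rose, keep only the odd loops, and replace a small ball around the vertex by $s$ trivial strands that join these loops into one closed curve. This curve is a core. Its chords are the discarded loops and $s-1$ arcs inside the ball. Conversely, a core representing $w$ is a resolution of the rose obtained by bringing all its feet to one point.

We first show that all resolutions of one rose have the same class. Let $\delta$ be an arc on the ball that joins ends of two different strands and otherwise avoids the shadows. A half or full twist along $\delta$ takes place in a smaller ball containing only these two strands. If there is a single closed curve both before and after the twist, the two curves are splittings of one figure eight, and Lemma 4 applies.

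Such an arc exists between any two ends of different strands, since the shadows do not separate the sphere. A half twist between the two ends of a proper run of consecutive loops reverses this run and keeps a single curve. Reversals produce every cyclic order of the loops and every choice of their directions. We may therefore assume that the two resolutions pair the $2s$ ends in the same way.

Their shadows then differ by an orientation-preserving homeomorphism of the sphere that fixes every end. Draw the first system of shadows, $\Sigma$, on the equator. By fact 3 the homeomorphism is a product $g_1\cdots g_m$ of full twists along northern arcs. Each $g_k$ either fixes $\Sigma$ or is a twist of the kind just described. The pair

$$(g_1\cdots g_{k-1}\Sigma,\; g_1\cdots g_k\Sigma)$$

is the image of $(\Sigma,g_k\Sigma)$ under a homeomorphism, so it is related in the same way. (This device is Putman's [18].) The pairing of the ends never changes, and so the class is constant along the sequence.

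By fact 2, it remains to compare two roses that differ by sliding an end of a loop $e$ over another loop. Stop the slide halfway, when the end divides the other loop into halves $h$ and $h'$. Shrinking $h$ gives one rose, and shrinking $h'$ gives the other. Let $W$ be the subgraph whose edges sum to $w$ at this halfway stage.

If $e$ is not in $W$, then the odd loops of both roses form the graph $W$, up to deformation. If $e$ is in $W$, then exactly one half, say $h$, is in $W$. The odd loops of the first rose again form $W$. Those of the second form $W$ with one point pinched onto the vertex along $h'$. Undoing this pinch splits off one trivial strand, so every resolution of the first rose is also a resolution of the second. In both cases the two roses share a resolution. ∎

*Proof of Theorem 1.* Fix a bond list on $N$ atoms that is built from $U$ by insertions. Any switch of a bond list can be carried out in space. By fact 1, each of the two networks is therefore equivalent to one with this list. Undoing the insertions, and then splitting the seven seed atoms as prescribed by $U$, exhibits that network as a completion for some core. The core runs once along every bond, so it represents $w$. By Lemma 5, the two networks are equivalent.

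It remains to correct the names of the atoms. If a bond AB lies in no triangle, three switches on it exchange the names A and B and restore the embedded graph. This is the concerted exchange as decomposed in [1]. Fact 1 lets us bring any pair of atoms into this situation, using the triangle-free list that joins $i$ to $i\pm1$ and $i\pm3$ modulo $N$. We then exchange the pair and undo the preparatory switches. Transpositions generate all permutations. ∎

For the networks related to the crystal, Theorem 1 takes an explicit form. Call a network *unentangled* if the fundamental group $\pi_1(V)$ of its void is free. For a perfect network, let $p_1,p_2,p_3$ be the parities of the numbers of bond crossings through the three faces of the cell. They are the coordinates of the image of $w$ in $H_1(T;\mathbb Z_2)$, and are therefore conserved.

**Theorem 2.** *For every $N\ge21$, the unentangled perfect networks form exactly eight classes under switches, labeled by $(p_1,p_2,p_3)$. No switch leads from an unentangled network to an entangled one.*

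*Proof.* The last statement holds because switches conserve $V$.

Suppose that $\pi_1(V)$ is free. Any sphere in $V$ bounds a ball in $T$. This ball cannot contain $H$, for then $\pi_1(V)$ would contain $\pi_1(T)=\mathbb Z^3$. So $V$ is irreducible. A compact orientable irreducible three-manifold with nonempty boundary and free fundamental group is a handlebody [19]. Thus $H$ and $V$ form a Heegaard splitting of $T$.

By the theorems of Frohman and Hass [20] and of Boileau and Otal [21], every Heegaard splitting of $T$ is isotopic to the standard one of genus three with trivial handles added. The two sides of the standard splitting are exchanged by a translation through half the cell diagonal. Hence $H$ can be deformed to the thickening of a fixed rose. This rose has three loops $x_i$ along the cell axes, and $N-2$ small loops $t_j$ that bound disjoint empty discs. Write

$$w=\sum_i p_i x_i+\sum_j u_j t_j .$$

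Slide an end of any loop $e\ne t_j$ over $t_j$, and pull it back across the disc of $t_j$. This yields a deformation that returns $H$ to itself, sends the class $e$ to $e+t_j$, and fixes the other basis classes. It adds the coefficient of $e$ to $u_j$.

Since $w\ne0$, we can arrange in this way that $u_1=1$. We then use $e=t_1$ to clear all other $u_j$. So $w$ can be brought to the form $\sum_i p_ix_i+t_1$, and Theorem 1 shows that the $p_i$ determine the class.

Slides of loops act on $H_1(H;\mathbb Z_2)$ as elementary matrices. Every nonzero class is therefore a loop of some rose, and hence is represented by a core. Completing such cores shows that all eight values occur. ∎

Any network that consists of the edges of a tiling of space by cages is unentangled, because its void is the thickened dual graph. Diamond is of this kind, with adamantane cages. In a cubic cell of $8n^3$ atoms, each face cuts $4n^2$ of its bonds. Thus, for $n\ge2$, *a perfect network of $8n^3$ atoms can be reached from diamond by switches if and only if it is unentangled and each cell face is crossed an even number of times*. The case $n=5$ is the 1000-atom cell size used in [1].

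We now return to single events. Call an event *localized* if, up to deformation, it changes the network only inside a ball contained in the cell. Such an event cannot alter the $p_i$. Theorem 2 then gives the following test.

**Corollary.** *For $N\ge21$, a localized perfect event that starts from an unentangled network is a product of switches if and only if its final network is unentangled.*

There is a simple sufficient condition for passing this test. Say that a bond *closes an empty ring* if it lies on a ring bounding an embedded disc whose interior misses the network. Adding such a bond drills a boundary-parallel tunnel through $V$, which replaces $\pi_1(V)$ by the free product $\pi_1(V)*\mathbb Z$. Subgroups of free groups are free, so the one group is free exactly when the other is.

An event as in the corollary is therefore a product of switches whenever it can be carried out by making and breaking bonds that close empty rings. This holds regardless of its size, its label, and the defects that appear along the way.

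Not every perfect event passes the test. Start from diamond and replace one bond by a string of small flat beads. Each bead is the graph of an octahedron with one edge removed, and the links of the string are attached to the two ends of the missing edge. All atoms are four-fold. Tie a trefoil knot in the string. With enough beads, all bonds can be straight.

A flat bead is obtained from a plain strand by closing empty rings, so it only adds a free factor to the void group. Apart from these factors, van Kampen's theorem gives

$$\pi_1(V)=F*_{\langle\mu\rangle}G_{\rm tref}.$$

Here $F$ is the void group of diamond, $G_{\rm tref}$ is the trefoil group, and $\mu$ is a small loop around the string. This loop has infinite order in both factors; in $F$ this is because it links a six-membered ring once. Hence $\pi_1(V)$ contains $G_{\rm tref}$, which contains $\mathbb Z^2$, and it is not free.

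Now let two well-separated links of the string meet at one crossing of the standard trefoil diagram. Reconnect their four atoms in the way that keeps the string in one piece. The other two crossings become removable kinks, so the final network is unentangled.

This perfect event breaks only two bonds, and its label in the scheme of [1] is ABCD. Yet *no sequence of switches, double switches and concerted exchanges reproduces it*. Moreover, the knotted and unknotted strings can have the same bond list, so no classification by bond lists can detect the obstruction. The example does not have the bond angles of silicon. Its purpose is to show that the condition in the corollary cannot be dropped.

The same methods apply to defect diffusion. A *hop*, the event labeled ABC in [4], is a pivot move in which a single bond changes sides. It conserves $H$ but changes two coordination numbers.

**Theorem 3.** *Let $N\ge21$. Two perfect networks on the same $N$ atoms are related by switches and hops if and only if their thickenings can be deformed into each other. One pair of defects and four hops suffice.*

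*Proof.* Necessity is clear. For sufficiency we must show that $w$ can be changed into any other nonzero class.

Use fact 1 to reach the list that joins $i$ to $i\pm1$ and $i\pm3$. The atoms $0,1,2,3$ form a ring, whose class $\rho$ differs from $0$ and from $w$. The atom $-3$ is bonded to $0$ and to no other atom of this ring. Four hops carry the end of this bond once around the ring. In between, there is one three-fold and one five-fold atom. The final network is perfect and has class $w+\rho$.

Slides of loops are induced by homeomorphisms of $H$, and they generate all invertible linear maps of $H_1(H;\mathbb Z_2)$. So for any $\rho'\ne0,w$ there is a homeomorphism of $H$ that fixes $w$ and sends $\rho$ to $\rho'$. By Theorem 1, switches take our network to its image under this homeomorphism. The four hops then give $w+\rho'$, and Theorem 1 completes the proof. ∎

**Table I.** Classification of perfect networks with $N\ge21$ atoms when bonds cannot cross.

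| Mechanisms allowed | Complete invariant | Classes of unentangled networks |
|---|---|---|
| WWW switch | $(H,w)$ up to deformation | 8 |
| Switch, double switch and concerted exchange | $(H,w)$ up to deformation | 8 |
| These and defect hops | $H$ up to deformation | 1 |

The observation that most sampled perfect events are variations on the WWW switch [1] is thus replaced by an exact description of everything these mechanisms can produce, summarized in Table I. The switch alone generates every rearrangement that preserves the thickened network and its class $w$. Defect hops release $w$. Changing the topology of the void requires a mechanism that is neither a switch nor a hop.

These conclusions are topological. They give no bound on the number of switches needed, or on the bond lengths and energies of the intermediate networks. We have also not proved that well-relaxed amorphous silicon is always unentangled. That question can now be put to any computer model by examining its void.

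**References**

[1] G. T. Barkema and N. Mousseau, Phys. Rev. Lett. **81**, 1865 (1998).

[2] F. Wooten, K. Winer and D. Weaire, Phys. Rev. Lett. **54**, 1392 (1985).

[3] K. C. Pandey, Phys. Rev. Lett. **57**, 2287 (1986).

[4] N. Mousseau and G. T. Barkema, Phys. Rev. B **61**, 1898 (2000).

[5] F. Valiquette and N. Mousseau, Phys. Rev. B **68**, 125209 (2003).

[6] P. Mahlmann and C. Schindelhauer, in *Proceedings of the 17th ACM Symposium on Parallelism in Algorithms and Architectures* (2005), p. 155. The switch is there called the 1-Flipper.

[7] C. Cooper, M. Dyer, C. Greenhill and A. Handley, *The flip Markov chain for connected regular graphs*, arXiv:1701.03856.

[8] A. Ishii, Algebr. Geom. Topol. **8**, 1403 (2008).

[9] F. Luo, Math. Res. Lett. **4**, 365 (1997).

[10] I. Baburin, S. Power and D. Proserpio, *Isotopy classes of 3-periodic net embeddings*, arXiv:1910.07744.

[11] T. Andriamanalina, S. Mahmoudi and M. E. Evans, arXiv:2506.15252.

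[12] N. Sakata *et al.*, *Handlebody decompositions of 3-manifolds and polycontinuous patterns*, arXiv:2201.11420.

[13] A. Ishii and M. Iwakiri, Canad. J. Math. **64**, 102 (2012).

[14] F. Bonahon, Ann. Sci. École Norm. Sup. **16**, 237 (1983), Appendix B; M. Scharlemann, *Heegaard splittings of compact 3-manifolds*, arXiv:math/0007144, Sec. 2.4.

[15] J. S. Birman, *Braids, Links, and Mapping Class Groups* (Princeton University Press, 1974), Chaps. 1 and 4.

[16] A. Abrams, *Configuration spaces and braid groups of graphs*, Ph.D. thesis, University of California, Berkeley (2000).

[17] A. Kotzig, in *Theory of Graphs*, Proc. Colloq. Tihany 1966 (Academic Press, 1968), p. 219.

[18] A. Putman, Enseign. Math. **54**, 287 (2008).

[19] J. Hempel, *3-Manifolds* (Princeton University Press, 1976), Chap. 5.

[20] C. Frohman and J. Hass, Invent. Math. **95**, 529 (1989).

[21] M. Boileau and J.-P. Otal, J. Differential Geom. **32**, 209 (1990).
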